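\documentclass[a4paper,leqno,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}

\newcommand\R{{\mathbb R}}
\newcommand\G{\mathcal G}
\newcommand\K{\mathcal K}
\newcommand\dx{\,dx}
\newcommand\muR{\mu_\R}
\newcommand\muG{\mu_\G}
\newcommand\muRp{\mu_{\R^+}}
\newcommand\lev{{\mathcal E}_\G}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Ground states for the $L^2$-critical NLSE on metric graphs:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorems of Adami, Serra and Tilli on ground states of
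prescribed mass for the quintic Schr\"odinger energy on noncompact metric graphs,
endpoint masses included. Adding to the energy a multiple of the mass, determined by the
maximum of the function, makes the integrand nonnegative. All the estimates then come from
completing a square along paths. No rearrangement or graph surgery is used, and no
Gagliardo--Nirenberg inequality is assumed.
\end{abstract}

\noindent{\small Keywords: metric graphs, ground states, critical mass, a priori estimates.}

\section{Introduction}

This paper is concerned with the minimization of the energy
\[
E(u,\G)=\frac12\int_\G|u'|^2\dx-\frac16\int_\G|u|^6\dx
\]
over the set
\[
H^1_\mu(\G)=\bigl\{u\in H^1(\G):\ \|u\|_{L^2(\G)}^2=\mu\bigr\},\qquad \mu>0 .
\]
Here $\G$ is always a connected metric graph with finitely many edges, at least one of
which is a half-line. Self-loops and multiple edges may occur. We write $\lev(\mu)$ for the
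infimum, and call a minimizer a \emph{ground state of mass $\mu$}.

On the line and on the half-line there are ground states for a single mass, respectively
\[
\muR=\pi\sqrt3/2\qquad\text{and}\qquad\muRp=\pi\sqrt3/4 .
\]
Adami, Serra and Tilli \cite{ast3} found that other graphs can carry ground states for an
interval of masses. They attach to $\G$ a critical mass $\muG\in[\muRp,\muR]$ and
distinguish four cases, stated precisely in Section~\ref{sec3}.
\begin{itemize}
\item[(a)] If $\G$ has a terminal point, then $\muG=\muRp$, and only $\R^+$ has ground states.
\item[(b)] If $\G$ is covered by cycles, then $\muG=\muR$, and only $\R$ and certain
quotients of $\R$ have ground states.
\item[(c)] If $\G$ has a single half-line and no terminal point, then $\muG=\muRp$, and the
masses of the ground states fill $(\muRp,\muR]$.
\item[(d)] For the remaining graphs these masses fill $[\muG,\muR]$, provided $\muG<\muR$.
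\end{itemize}

The difficult part is existence in (c) and (d). One must exclude that a minimizing
sequence concentrates at a point, even at the mass $\muR$ of a soliton. In \cite{ast3}
this is done by a modified Gagliardo--Nirenberg inequality (Lemma~4.4 there). Its proof
cuts a path out of the graph, reattaches the remaining components, performs two
rearrangements, and adds an exponential tail at a point selected by a differential
inequality. At the mass $\muG$ one must also prevent the sequence from spreading out, and
this takes a second inequality, obtained by doubling the bridges of $\G$ (Lemma~5.1 there).
The modified inequality was later carried over to compact graphs \cite{dov1} and periodic
graphs \cite{dov2}, and applied to combined nonlinearities \cite{ps}. For the tadpole graph
there is a detailed study by ODE methods \cite{np}. For general graphs we know of no
argument essentially different from that of \cite{ast3}.

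Our proof starts from an identity. If $u\ge0$ has mass $\mu$ and maximum $M$, then
\begin{equation}\label{id}
6E(u,\G)+M^4\mu=\int_\G e\dx,\qquad e:=3|u'|^2+u^2(M^4-u^4).
\end{equation}
Since $e\ge0$, we may discard any part of the graph and keep only a few paths. On a path,
$e$ is bounded below by an exact derivative. Two short arcs issuing from a maximum point
rule out concentration (Lemma~\ref{noconc}). Paths running to infinity rule out both escape
along a half-line and spreading (Lemma~\ref{core}), and the case of equality identifies the
exceptional graphs in (a) and (b) (Lemma~\ref{rigid}).

Bounding an integrand below by an exact derivative is a classical device, associated with
Modica and Mortola \cite{mm} and with Bogomol'nyi \cite{bog}. On $\R$ it recovers the quintic
case of the sharp inequality of Sz.-Nagy \cite{nagy}. From \cite{ast3} we keep the choice of
test functions, the use of the Brezis--Lieb lemma, and the observation that without
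terminal points there is room on both sides of a maximum point. The description of cycle
coverings through paths to infinity comes from \cite{ast1,ast2}. What is new is the use of
\eqref{id} on graphs and the two estimates in Lemmas~\ref{core} and~\ref{noconc}. Beyond
basic facts on $H^1$ in one dimension, the proofs quote only Menger's theorem and the
Brezis--Lieb lemma.

Section~\ref{sec2} contains the estimates along unbounded paths. In Section~\ref{sec3} we
state the four theorems and prove the first two. Section~\ref{sec4} gives the existence
argument, and Section~\ref{sec5} deduces the other two theorems.

\section{Notation and preliminary estimates}\label{sec2}

A function is in $H^1(\G)$ if it is continuous on $\G$ and of class $H^1$ on each edge. It
then tends to zero along each half-line. Passing to $|u|$ preserves the mass and does not
raise the energy, so we only consider real functions, and take them nonnegative when
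convenient. We abbreviate $E(u)=E(u,\G)$ and $\|u\|_p=\|u\|_{L^p(\G)}$.

Let $N\ge1$ be the number of half-lines. Deleting them, except for their origins, leaves the
\emph{compact core} $\K$. It is connected, possibly a single point, and has total length
$|\K|$. \emph{Paths} are injective and parametrized by arclength. A \emph{ray} is a path
defined on $[0,\infty)$, and at least one ray starts from each point. Two paths are
\emph{nonoverlapping} if they share only finitely many points.

Whenever a nonnegative $u\in H^1_\mu(\G)$ is given, $M=u(x_0)$ denotes its maximum, $e$ is
as in \eqref{id}, and
\[
w=\Phi\circ u,\qquad \Phi(t)=2\sqrt3\int_0^t s\sqrt{M^4-s^4}\,ds\quad(0\le t\le M).
\]
The substitution $\sigma=s^2$ turns $\Phi(M)/\sqrt3$ into the area of a quarter disc of
radius $M^2$. Thus
\begin{equation}\label{Phi}
\Phi(M)=M^4\muRp=\tfrac12M^4\muR,\qquad\text{while}\qquad 0\le\Phi'(t)\le2\sqrt3\,M^2t .
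\end{equation}
Along any path we have
\begin{equation}\label{square}
e=\Bigl(\sqrt3\,u'+u\sqrt{M^4-u^4}\Bigr)^2-w' .
\end{equation}
Hence, if the path $\gamma$ goes from $y$ to $z$,
\begin{equation}\label{path}
\int_\gamma e\dx\ge w(y)-w(z),
\end{equation}
where $w(z)$ is to be read as $0$ if $\gamma$ is a ray.

\begin{lemma}\label{core}
Every nonnegative $u\in H^1_\mu(\G)$ satisfies
\[
6E(u)\ge M^4(\muR-\mu)-\max_\K w+(N-1)\min_\K w .
\]
\end{lemma}

\begin{proof}
If $x_0\notin\K$, apply \eqref{path} from $x_0$ to each of the two ends of its half-line.
If $x_0\in\K$, so that $\max_\K w=\Phi(M)$, apply it to one ray from $x_0$. In both cases the
contribution to $\int_\G e\dx$ is at least $2\Phi(M)-\max_\K w$, and only one half-line has
been used. Each of the other $N-1$ contributes at least $\min_\K w$. Now use \eqref{id} and
\eqref{Phi}.
\end{proof}

\begin{corollary}
Every nonnegative $u\in H^1_\mu(\G)$ satisfies
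\begin{align}
6E(u)&\ge M^4(\muRp-\mu),\label{half}\\
6E(u)&\ge M^4(\muR-\mu)-\sqrt3\,M^2\max_\K u^2,\label{escape}\\
3\|u'\|_2^2&\le M^4\mu &&\text{if $E(u)\le0$},\label{kinetic}\\
\muR-\mu&\le2M\sqrt{\mu|\K|} &&\text{if $E(u)\le0$ and $N\ge2$}.\label{spread}
\end{align}
\end{corollary}

\begin{proof}
The first two inequalities follow from the lemma, since $0\le w\le M^4\muRp$ and
$w\le\sqrt3M^2u^2$ by \eqref{Phi}. The third is immediate from \eqref{id}. For the last one,
the lemma, \eqref{Phi} and \eqref{kinetic} give
\[
M^4(\muR-\mu)\le\max_\K w-\min_\K w\le\int_\K|w'|\dx
\le2\sqrt3\,M^3|\K|^{1/2}\|u'\|_2\le2M^5\sqrt{\mu|\K|}.\qedhere
\]
\end{proof}

For $u\not\equiv0$ let $Q(u)=\|u\|_6^6\big/\bigl(\|u\|_2^4\|u'\|_2^2\bigr)$. This quotient is
unchanged when $u$ is multiplied by a constant, and
\begin{equation}\label{EQ}
6E(u)=\|u'\|_2^2\,\bigl(3-\mu^2Q(u)\bigr)\qquad\text{for }u\in H^1_\mu(\G).
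\end{equation}
Taking $\mu=\muRp$ in \eqref{half} and \eqref{EQ}, we find that $Q\le3/\muRp^2$.

\begin{definition}[\cite{ast3}]
Let $K_\G=\sup Q$, the best Gagliardo--Nirenberg constant of $\G$. The \emph{critical mass}
is $\muG=\sqrt{3/K_\G}$.
\end{definition}

Our test functions come from the soliton $\phi(x)=\operatorname{sech}^{1/2}(2x/\sqrt3)$. On
$\R^+$ it has mass $\muRp$ and solves $\sqrt3\,\phi'=-\phi\sqrt{1-\phi^4}$, so its energy is
zero by \eqref{id}--\eqref{square}. Hence $t\phi$ has negative energy for $t>1$. Cutting off
and normalizing, we obtain for $I=\R$ and for $I=\R^+$:
\begin{equation}\label{test}
\text{if $\mu>\mu_I$, some $v\in H^1_\mu(I)$ with compact support has $E(v,I)<0$.}
\end{equation}
The dilation $v_\lambda(x)=\sqrt\lambda\,v(\lambda x)$ preserves the mass and multiplies the
energy by $\lambda^2$.

\begin{proposition}\label{basic}
We have $\muRp\le\muG\le\muR$. The level $\lev(\mu)$ is zero for $\mu\le\muG$, lies in
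$[-\infty,0)$ for $\mu>\muG$, and is $-\infty$ for $\mu>\muR$. It can be attained only if
$\mu\in[\muG,\muR]$.
\end{proposition}

\begin{proof}
The bound on $Q$ says that $\muG\ge\muRp$. By \eqref{EQ}, the energy on $H^1_\mu(\G)$ is
positive if $\mu<\muG$, nonnegative if $\mu=\muG$, and somewhere negative if $\mu>\muG$.
If $v\in H^1_\mu(\R)$ has compact support, each $v_\lambda$ can be translated into a
half-line of $\G$ and extended by zero. Letting $\lambda\to0$ gives $\lev(\mu)\le0$ for all
$\mu$. For $\mu>\muR$, taking $v$ from \eqref{test} and letting $\lambda\to\infty$ gives
$\lev(\mu)=-\infty$. All the assertions follow.
\end{proof}

We finally look at equality in \eqref{path}. A \emph{tower of bubbles}
\cite[Example~2.4]{ast1} is the graph obtained from $\R$ by identifying $a_j$ with $-a_j$,
for finitely many numbers $0<a_1<\dots<a_n$.

\begin{lemma}\label{rigid}
Let $u\in H^1_\mu(\G)$ be nonnegative, and suppose that $k\in\{1,2\}$ nonoverlapping rays
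start from $x_0$. Then $6E(u)\ge M^4(k\muRp-\mu)$. If $\mu=k\muRp$ and $E(u)=0$, then $\G$ is
isometric to $\R^+$ when $k=1$, and to $\R$ or a tower of bubbles when $k=2$.
\end{lemma}

\begin{proof}
Each ray $\gamma_i$ contributes at least $\Phi(M)=M^4\muRp$ to \eqref{id}, which proves the
inequality. If $\mu=k\muRp$ and $E(u)=0$, the square in \eqref{square} must vanish along each
ray, that is, $\sqrt3\,u'=-u\sqrt{M^4-u^4}$. So $u\circ\gamma_i$ is nonincreasing and equals
$M$ on a maximal interval $[0,b_i]$. Separating variables, $u(\gamma_i(s))=\phi_{M^2}(s-b_i)$
for $s\ge b_i$. The ray therefore carries the mass $b_iM^2+\muRp$.

As the total mass is $k\muRp$, every $b_i$ is zero and $u$ vanishes off the rays. Their union
is closed and coincides with the open set $\{u>0\}$, so it is all of $\G$. This settles
$k=1$. If $k=2$, then $\gamma_1(s)=\gamma_2(t)$ forces $s=t$, because $\phi$ is strictly
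decreasing on $\R^+$. Thus $\G$ is a line in which finitely many pairs of opposite points,
possibly none, are identified.
\end{proof}

\section{Statement of the theorems}\label{sec3}

The following are Theorems 3.1--3.4 of \cite{ast3}. A \emph{terminal point} is a vertex of
degree one; the ends at infinity of the half-lines do not count. A \emph{cycle} is a simple
closed curve, or a simple curve joining the ends at infinity of two half-lines. The graph has
a \emph{cycle covering} if each edge lies on a cycle.

\begin{theorem}[a terminal point]\label{A}
If $\G$ has a terminal point, then $\muG=\muRp$ and $\lev(\mu)=-\infty$ for all $\mu>\muRp$.
The level $\lev(\muRp)=0$ is attained exactly when $\G$ is isometric to $\R^+$.
\end{theorem}

\begin{theorem}[a cycle covering]\label{B}
If $\G$ has a cycle covering, then $\muG=\muR$. A ground state of mass $\mu$ exists exactly
when $\mu=\muR$ and $\G$ is isometric to $\R$ or to a tower of bubbles.
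\end{theorem}

\begin{theorem}[one half-line]\label{C}
If $N=1$ and $\G$ has no terminal point, then $\muG=\muRp$. A ground state of mass $\mu$
exists exactly when $\muRp<\mu\le\muR$.
\end{theorem}

\begin{theorem}[the remaining graphs]\label{D}
Suppose that $N\ge2$, that $\G$ has no terminal point, and that $\muG<\muR$. Then a ground
state of mass $\mu$ exists exactly when $\muG\le\mu\le\muR$.
\end{theorem}

In the last statement, the hypothesis $\muG<\muR$ already excludes a cycle covering. By
Proposition~\ref{basic}, a ground state has negative energy if $\mu>\muG$ and zero energy if
$\mu=\muG$. The first two theorems can be proved at once.

\begin{proof}[Proof of Theorem \ref{A}]
Let $\mu>\muRp$ and take $v$ from \eqref{test} with $I=\R^+$. For large $\lambda$, the support
of $v_\lambda$ fits in the terminal edge, with the origin at the terminal point. Extending by
zero and letting $\lambda\to\infty$ gives $\lev(\mu)=-\infty$. By Proposition~\ref{basic},
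$\muG=\muRp$ and $\lev(\muRp)=0$. This level is attained by $\phi$ on $\R^+$, and on no other
graph by Lemma~\ref{rigid} with $k=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Given a point of $\G$, make it a vertex, and merge all the ends at infinity into one more
vertex. Every edge of the resulting finite multigraph lies on a cycle, so removing one edge
never disconnects it. By Menger's theorem \cite[Section~3.3]{diestel}, any two vertices of such
a multigraph are joined by two edge-disjoint paths. Hence two nonoverlapping rays start from
every point of $\G$, and Lemma~\ref{rigid} always applies with $k=2$.

It gives $\lev(\muR)\ge0$. By Proposition~\ref{basic}, $\muG=\muR$, and a ground state must
have mass $\muR$ and zero energy. By the lemma, $\G$ is then $\R$ or a tower of bubbles.
Conversely, the even function $\phi$ is well defined on each of these graphs, with mass $\muR$
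and zero energy.
\end{proof}

\section{The existence argument}\label{sec4}

Above the critical mass, Theorems \ref{C} and \ref{D} have the same proof.

\begin{proposition}\label{exist}
If $\G$ has no terminal point and $\muG<\mu\le\muR$, there is a ground state of mass $\mu$.
\end{proposition}

We need two lemmas. The first says that, when $M$ is large, a short arc from $x_0$ contributes
almost as much to \eqref{id} as a whole ray. The function need not descend to zero on the arc,
but staying above a positive level has a cost that nearly makes up for this.

\begin{lemma}[no concentration]\label{noconc}
Suppose that $\G$ has no terminal point, and fix $\ell>0$ such that every edge is longer than
$2\ell$. If $u\in H^1_\mu(\G)$ is nonnegative and $\ell M^2\ge2\mu$, then
\begin{equation}\label{main}
6E(u)\ge M^4(\muR-\mu)-\frac{C}{\ell^3M^2},
\end{equation}
where $C$ is an absolute constant.
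\end{lemma}

\begin{proof}
As there is no terminal point, we can leave $x_0$ in two different directions and travel a
length $\ell$ in each without turning back. Every simple closed curve is longer than $2\ell$,
so this gives two paths that meet only at $x_0$. Identify either of them with $[0,\ell]$, and
let $\delta$ be the minimum of $u$ on it. On this path,
\begin{align*}
e&=3|u'|^2+(u^2-\delta^2)(M^4-u^4)+\delta^2(M^4-u^4)\\
&\ge2\sqrt3\,|u'|\sqrt{u^2-\delta^2}\,\sqrt{M^4-u^4}+\delta^2(M^4-u^4).
\end{align*}
Now $u$ runs from $M$ to $\delta$, and $\int_0^\ell u^4\dx\le M^2\mu\le\ell M^4/2$. Therefore
\[
\int_0^\ell e\dx\ge2\sqrt3\int_0^M\sqrt{(t^2-\delta^2)_+}\,\sqrt{M^4-t^4}\,dt
+\frac\ell2M^4\delta^2 .
\]
For all $t>0$ we have $\sqrt{(t^2-\delta^2)_+}\ge t-\delta^{3/2}t^{-1/2}$. Indeed, the right
side is nonpositive if $t\le\delta$, and is at most $t-\delta^2/t\le\sqrt{t^2-\delta^2}$ if
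$t>\delta$. Using $\sqrt{M^4-t^4}\le M^2$ in the error term and writing $s=M^2\delta$, we get
\[
\int_0^\ell e\dx\ge\Phi(M)-\frac{4\sqrt3}{\sqrt M}\,s^{3/2}+\frac\ell2\,s^2
\ge\Phi(M)-\frac{C}{2\ell^3M^2},
\]
by Young's inequality with exponents $4/3$ and $4$. Add the estimates for the two paths, and
use \eqref{id} and \eqref{Phi}.
\end{proof}

\begin{remark}
The last term of \eqref{main} cannot be omitted, however large $M$ is. Form a tadpole graph
from $[-1,\infty)$ by identifying $-1$ with $1$, and let $u=\phi_{M^2}$. Then
$6E(u)=M^4(\muR-\mu)-\Phi(u(1))$.
\end{remark}

The second lemma is the usual passage to the limit, carried out as in \cite[Section~4]{ast3}.
The Brezis--Lieb lemma \cite{bl} states that, if $u_n$ is bounded in $L^6$ and $u_n\to u$
almost everywhere, then $\|u_n\|_6^6=\|u\|_6^6+\|u_n-u\|_6^6+o(1)$.

\begin{lemma}\label{limit}
Let $0<\mu\le\muR$. Suppose that $u_n\rightharpoonup u$ in $H^1(\G)$, that $\|u_n\|_2^2\to\mu$,
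and that $\limsup_nE(u_n)\le\lev(\mu)$. Then $E(u)\le\lev(\mu)$, and $u$ is either zero or a
ground state of mass $\mu$.
\end{lemma}

\begin{proof}
Let $m=\|u\|_2^2\le\mu$. The functions $v_n=u_n-u$ are uniformly bounded and tend to zero
uniformly on compact sets, and their masses tend to $\mu-m\le\muR$. So \eqref{escape}, applied
to $|v_n|$, gives $\liminf_nE(v_n)\ge0$. Weak convergence and the Brezis--Lieb lemma give
$E(u_n)=E(u)+E(v_n)+o(1)$, whence $E(u)\le\lev(\mu)\le0$. If $0<m<\mu$, let
$t=\sqrt{\mu/m}>1$. Then $tu$ has mass $\mu$ and $E(tu)<t^2E(u)\le\lev(\mu)$, which is
impossible.
\end{proof}

\begin{proof}[Proof of Proposition \ref{exist}]
By Proposition~\ref{basic}, there are $\alpha>0$ and a minimizing sequence $u_n\ge0$ with
$6E(u_n)\le-\alpha$. By Lemma~\ref{noconc}, the maxima $M_n$ satisfy
\[
M_n^2\le\max\Bigl\{\frac{2\mu}{\ell},\ \frac{C}{\alpha\ell^3}\Bigr\}.
\]
By \eqref{kinetic} the sequence is bounded in $H^1(\G)$, so a subsequence has a weak limit
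$u$. Lemma~\ref{limit} gives $E(u)\le\lev(\mu)<0$. Hence $u$ is not zero, and it is a ground
state.
\end{proof}

\section{Proof of the existence theorems}\label{sec5}

\begin{proof}[Proof of Theorem \ref{C}]
Let $\mu>\muRp$ and take $v$ from \eqref{test} with $I=\R^+$. Put $v_\lambda$ on the only
half-line, and extend it to $\K$ by the constant $v_\lambda(0)$. The resulting function has
energy at most $\lambda^2E(v,\R^+)<0$, so its mass $\mu+\lambda v(0)^2|\K|$ exceeds $\muG$.
Letting $\lambda\to0$ and then $\mu\to\muRp$, we find $\muG\le\muRp$, and hence $\muG=\muRp$.

Propositions \ref{basic} and \ref{exist} now decide every mass except $\muRp$. A ground state
of that mass would have zero energy. By Lemma~\ref{rigid}, $\G$ would be $\R^+$, which has a
terminal point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
By Propositions \ref{basic} and \ref{exist}, it remains to find a ground state of mass $\muG$.
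Choose $\eta>0$ and masses $\mu_n\to\muG$ with $\muG<\mu_n\le\muR-\eta$. For each $n$ take any
nonnegative $u_n\in H^1_{\mu_n}(\G)$ with $E(u_n)<0$, and let $M_n$ be its maximum.

By Lemma~\ref{noconc}, either $\ell M_n^2<2\muR$ or $\eta\ell^3M_n^6\le C$. So the $M_n$ are
bounded, and by \eqref{kinetic} a subsequence of $u_n$ converges to some $u$, weakly in
$H^1(\G)$ and uniformly on $\K$. On the other hand, \eqref{spread} and \eqref{escape} give
\[
\eta\le2M_n\sqrt{\muR|\K|}\qquad\text{and}\qquad\eta M_n^2\le\sqrt3\,\max_\K u_n^2 .
\]
Thus $\max_\K u_n$ stays away from zero, and $u\not\equiv0$. Since $E(u_n)<0=\lev(\muG)$,
Lemma~\ref{limit} shows that $u$ is a ground state of mass $\muG$.
\end{proof}

\end{document}
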